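\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\slashed{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{The heat flow for Dirac-harmonic maps on closed manifolds beyond minimal kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On closed spin manifolds, the heat flow for Dirac-harmonic maps has been solved for initial maps whose Dirac operator has minimal kernel. In that case the spinor does not act on the map. We treat source manifolds and kernels of any dimension. A solution can exist only if the initial spinor is a critical point of an explicit quartic polynomial on the kernel. At every nondegenerate critical point we prove short time existence and determine the mapping parts of all solutions. They depend on finitely many parameters, whose number is given by an index formula and can be positive. For a class of maps into hyperbolic surfaces we also prove long time existence and subconvergence to coupled Dirac-harmonic maps.
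\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Dirac-harmonic maps}
Throughout, $M$ is a closed connected Riemannian spin manifold of dimension $m\ge1$ with complex spinor bundle $\Sigma M$, and $N$ is a closed connected Riemannian manifold, isometrically embedded in $\R^q$. Inner products, ranks and dimensions are real unless indicated otherwise. We write $(.,.)$ for pointwise inner products, and $\langle.,.\rangle$, $\|.\|$ for the $L^2$-product and its norm.

Chen, Jost, Li and Wang \cite{CJLW} studied the functional $\frac12\|df\|^2+\frac12\langle\psi,\D^f\psi\rangle$, where $f\colon M\to N$ is a map, $\psi$ is a section of $\Sigma M\otimes_\R f^*TN$, and $\D^f$ is the Dirac operator of this bundle. Its critical points, the \textit{Dirac-harmonic maps}, solve
\[\tau(f)=\cR(f,\psi),\qquad \D^f\psi=0.\]
Here $\tau(f)$ is the tension field, and $\cR(f,\psi)=\cR(f;\psi,\psi)$ comes from the symmetric bilinear map defined by
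\begin{equation}\label{defR}
2\big(X,\cR(f;\varphi,\chi)\big)=(\varphi,R_X\chi),\qquad R_X:=(e_\alpha\cdot)\otimes R^{TN}(X,df(e_\alpha)),
\end{equation}
for $X\in f^*TN$, with summation over an orthonormal frame $(e_\alpha)$ of $TM$. A pair $(f,\psi)$ is \textit{coupled} if $\cR(f,\psi)\not\equiv0$.

Index theory yields many uncoupled Dirac-harmonic maps \cite{AG}. Ammann \cite{Amm} asked whether coupled ones exist on closed manifolds. They were recently constructed on certain products $S^1\times M'$ by B\'ek\'esi \cite{Bek} and on two-dimensional tori by Jost and Zhu \cite{JZ1,JZ2}.

\subsection{The heat flow for Dirac-harmonic maps}
We study the initial value problem
\begin{equation}\label{flow}
\begin{cases}
\partial_tu=\tau(u)-\cR(u,\psi)&\text{on }[0,T]\times M,\\
\D^u\psi=0&\text{on }[0,T]\times M,\\
(u,\psi)|_{t=0}=(u_0,\psi_0).
\end{cases}
\end{equation}
A \textit{solution} consists of an $N$-valued map $u\in C^0([0,T];C^2(M,\R^q))\cap C^1([0,T];C^0(M,\R^q))$, its \textit{mapping part}, and of spinors $\psi_t\in\ker\D^{u_t}$ that depend continuously on $t$ in $L^2(\Sigma M\otimes\R^q)$.

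The flow is due to Chen, Jost, Sun and Zhu \cite{CJSZ}, who solved it for short times on manifolds with boundary; see \cite{JLZ} for global weak solutions on surfaces with boundary. For closed $M$, Wittmann \cite[Theorem 1.1]{Wit} proved short time existence and uniqueness for $u_0\in C^{2+\alpha}$ under the assumption
\begin{equation}\label{wit}
\begin{aligned}
&m\equiv0,1\ (\mathrm{mod}\ 8)\ \text{ and }\ \dim_{\mathbb C}\ker\D^{u_0}=1,\quad\text{or}\\
&m\equiv2,4\ (\mathrm{mod}\ 8)\ \text{ and }\ \dim_{\mathbb H}\ker\D^{u_0}=1.
\end{aligned}
\end{equation}
The existence of such initial maps is studied in \cite{Wit2}. His method was extended to the $\alpha$-Dirac-harmonic map flow in \cite{JZflow}, and to a minimality condition adapted to K\"ahler targets in \cite{JSZ}.

In all these results for closed $M$, the dimension of $\ker\D^u$ is constant for $u$ near $u_0$. Ammann \cite{Amm} observed that this forces $\cR(u,\psi)=0$, so that $u$ solves the ordinary heat flow for harmonic maps. We know of no earlier existence theorem for \eqref{flow} on closed manifolds that allows coupled, non-stationary initial values.

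\subsection{Main results and overview of the proof}
Let $u_0\in C^2(M,N)$ be arbitrary and let $K:=\ker\D^{u_0}$. The problem \eqref{flow} turns out to be governed by the polynomial
\[\Phi\colon K\to\R,\qquad\Phi(\psi):=\tfrac12\|\tau(u_0)-\cR(u_0,\psi)\|^2.\]
For a vector field $X$ along $u_0$ and for $\psi_0\in K$ we define symmetric endomorphisms $L(X)$ and $B$ of $K$ by
\[\langle L(X)\varphi,\chi\rangle:=2\langle X,\cR(u_0;\varphi,\chi)\rangle,\qquad B:=L\big(\tau(u_0)-\cR(u_0,\psi_0)\big).\]
Thus $B$ describes, to first order, how the eigenvalue zero splits when $u_0$ moves with the initial velocity of the flow.

The Hessian of $\Phi$ has null directions caused by symmetries, which we have to discount. Let $\cA$ be the real algebra generated by the parallel endomorphisms of $TN$ and by the $\R$-linear endomorphisms of the spinor module that commute with $\mathrm{Spin}(m)$. It has an involution $\xi\mapsto\xi'$ with $\D^f\xi=\xi'\D^f$ for all $f$, see Section \ref{secsym}. We set
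\begin{align*}
\cJ&:=\{Z\in\mathrm{End}_\R(K)\mid Z^*=Z,\ Z\xi=\xi'Z\text{ for all }\xi\in\cA\},\\
\cJ_0&:=\{Z\in\cJ\mid ZB=0\}.
\end{align*}
By Lemma \ref{lemPhi}, every critical point $\psi_0$ of $\Phi$ satisfies
\begin{equation}\label{rank}
\rank\Hess_{\psi_0}\Phi\le\rank B+\dim\cJ_0.
\end{equation}
We call it \textit{nondegenerate} if equality holds. We denote by $n_+$ and $n_-$ the numbers of positive and negative eigenvalues, counted with multiplicity.

\begin{theorem}\label{main}
Let $M$ and $N$ have arbitrary dimensions, let $u_0\in C^2(M,N)$, and let $\psi_0\in\ker\D^{u_0}$.
\begin{enumerate}
\item[(i)] If \eqref{flow} has a solution for some $T>0$, then $\psi_0$ is a critical point of $\Phi$.
\item[(ii)] Let $\psi_0$ be a nondegenerate critical point of $\Phi$. Then
\[\nu:=n_+(B)-n_-(\Hess_{\psi_0}\Phi)\]
is non-negative. For every sufficiently small $T>0$ there are solutions $(u^{T,\eta},\psi^{T,\eta})$ of \eqref{flow}, depending continuously on a parameter $\eta$ in a closed ball of $\R^\nu$, with
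\[\dim\ker\D^{u^{T,\eta}_t}=\dim\ker B\qquad\text{for }0<t\le T.\]
For different values of $\eta$, the maps $u^{T,\eta}$ do not agree on any interval $[0,t_0]$, $t_0>0$.
\item[(iii)] In the situation of (ii), let $(u,\psi)$ be any solution of \eqref{flow}. Then for every sufficiently small $T>0$ there is an $\eta$ with $u=u^{T,\eta}$ on $[0,T]$. In particular, the mapping part is unique for small times if and only if $\nu=0$. This is the case whenever $B=0$.
\end{enumerate}
\end{theorem}

Assumption \eqref{wit} implies $\cJ=0$. Then every $\psi_0$ is a nondegenerate critical point with $\nu=0$, and we recover Wittmann's theorem (Remark \ref{remwit}). In general, $\tau(u_0)$ enters the critical point problem only through $L(\tau(u_0))\in\cJ$, and for almost every value of this element all critical points are nondegenerate (Proposition \ref{generic}). We make no existence claim at degenerate critical points.

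The next theorem shows that coupling and non-uniqueness occur in every dimension, and that existence can fail.

\begin{theorem}\label{examples}
Let $m,k\ge1$ and let $M$ be the unit sphere $S^m$, with the bounding spin structure if $m=1$. Each of the following occurs for some closed $N$ and some smooth $u_0$ with $\dim K\ge k$.
\begin{enumerate}
\item[(i)] There is a nondegenerate critical point $\psi_0$ with $\cR(u_0,\psi_0)\ne0$ and $\nu=0$.
\item[(ii)] There is a nondegenerate critical point $\psi_0$ with $\cR(u_0,\psi_0)\ne0$ and $\nu\ge k-1$.
\end{enumerate}
Moreover, if $m\equiv3\ (\mathrm{mod}\ 8)$, there are $N$ and $u_0$ with $\dim_{\mathbb H}K=1$ such that \eqref{flow} has no solution for any $\psi_0\ne0$.
\end{theorem}

Finally, we use the flow to produce Dirac-harmonic maps. Let $M$ be a surface of genus $g$, let $N$ be an oriented surface of curvature $-1$, and let $\mathfrak h$ be a homotopy class of maps $M\to N$. We put $d:=|\deg(\mathfrak h)\chi(N)|$. Every smooth $f\in\mathfrak h$ satisfies $\dim_{\mathbb H}\ker\D^f\ge d$, and we call $f$ \textit{special} if this inequality is strict.

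\begin{theorem}\label{global}
Assume that $0<d\le g-1$ and that $M$ has no non-constant meromorphic function of degree at most $g-1-d$. (The latter is automatic if $d\ge g-2$.)
\begin{enumerate}
\item[(i)] The class $\mathfrak h$ contains smooth special maps. For each such map $u_0$ there are a spinor $\psi_0$ and a solution of \eqref{flow} on $[0,\infty)$ for which all $u_t$ are special. These conditions determine the mapping part uniquely.
\item[(ii)] The spinors can be chosen such that, along a sequence $t_i\to\infty$, the solution converges uniformly to a smooth Dirac-harmonic map $(u_\infty,\psi_\infty)$ with $u_\infty\in\mathfrak h$ special.
\item[(iii)] For at least one spin structure of $M$, all these limits are coupled.
\end{enumerate}
\end{theorem}

Classes of non-zero degree with $d>g-1$ contain no coupled Dirac-harmonic maps \cite{Yang,CJSZ2}. The existence theorems in \cite{JZ1,JZ2} concern $g=1$ and $d=0$.

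We now outline the proof of Theorem \ref{main}. In \cite{CJSZ,Wit} the Dirac equation is solved first, for all maps near $u_0$. We cannot do this, because the kernel may vanish for most of these maps. Instead we regard the spinor as a Lagrange multiplier that keeps the kernel from disappearing. For stationary solutions on tori this viewpoint is used in \cite{JZ1,JZ2}.

A Lyapunov--Schmidt reduction turns the Dirac equation into $A(u)a=0$, where $a\in K$, $A(u)\in\cJ$ and $A(u_0)=0$. In Section \ref{secsetup} we solve the heat equation for an arbitrary continuous curve $a(t)$. In Section \ref{secconstraint} we use the constraint and its time derivative to express $a$ through $Y(t)=A(u_t)/t$. What remains is an equation $t\dot Y=f(Y,\zeta)$ that is singular at $t=0$ and contains a small memory term $\zeta$. We show that $B$ is a hyperbolic zero of $f(.,0)$ with exactly $\nu$ unstable directions. In Section \ref{secshort} we obtain the solutions by the classical Lyapunov--Perron construction of unstable manifolds. Theorems \ref{examples} and \ref{global} are proved in Sections \ref{secinitial} and \ref{seclong}.

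\section{Preliminaries}
\subsection{Elliptic and parabolic regularity}
For $f\in C^1(M,N)$ the operator $\D^f$ with domain $W^1_2$ is self-adjoint and has compact resolvent. If $2\le p<\infty$ and $\D^f\psi\in L^p$, then $\psi\in W^1_p$ and $\|\psi\|_{W^1_p}\le C(\|\D^f\psi\|_{L^p}+\|\psi\|_{L^p})$, see \cite[Lemma 2.1 and Corollary 2.2]{Wit}. We fix $p:=2m$, so that $W^1_p\subset C^{1/2}$. It follows that
\begin{equation}\label{iso}
\D^{u_0}\colon W^1_p\cap K^\perp\to L^p\cap K^\perp\quad\text{is an isomorphism.}
\end{equation}
We also use the standard facts that the heat semigroup is strongly continuous on $C^2(M)$ and satisfies
\begin{equation}\label{heat}
\|e^{t\Delta}h\|_{C^2}\le Ct^{-3/4}\|h\|_{C^{1/2}},\qquad0<t\le1.
\end{equation}

\subsection{Symmetries of the spinor bundle}\label{secsym}
Let $\cA_m$ be the algebra of $\R$-linear endomorphisms of the spinor module $\Sigma_m$ that commute with all Clifford products of two vectors. It acts on $\Sigma M$ by parallel endomorphisms. For $\xi\in\cA_m$, the element $\xi':=e\xi e^{-1}\in\cA_m$ does not depend on the unit vector $e$. We have $\xi''=\xi$, $(\xi^*)'=(\xi')^*$, and $e\xi=\xi'e$. The algebra $\cA$ is the tensor product of $\cA_m$ with the algebra of parallel endomorphisms of $TN$, and the involution acts trivially on the second factor. Note that $\cA$ is closed under adjoints.

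We call a linear map $Z$ between $\cA$-modules \textit{even} if $Z\xi=\xi Z$ for all $\xi\in\cA$, and \textit{odd} if $Z\xi=\xi'Z$ for all $\xi\in\cA$. Adjoints and inverses keep their parity, and parities add under composition. Orthogonal projections onto submodules are even, and so is parallel transport in $N$. The operators $\D^f$ and $R_X$ are odd. Hence $K$ is an $\cA$-module, $\cJ$ consists of its symmetric odd endomorphisms, and $L(X)\in\cJ$ for all $X$.

\subsection{Schur complements}\label{secschur}
Let $B$ be any element of $\cJ$. Then $K$ is the orthogonal sum of the submodules $K_0:=\ker B$ and $K_1:=\operatorname{im}B$. We write $P_0$ for the projection onto $K_0$ and $Z_{ij}\colon K_j\to K_i$ for the blocks of $Z\in\cJ$. We identify $\cJ_0$ with the space of symmetric odd endomorphisms of $K_0$. For $Y\in\cJ$ with $Y_{11}$ invertible we define
\[\iota_Y\colon K_0\to K,\quad\iota_Yb:=b-Y_{11}^{-1}Y_{10}b,\qquad\sigma(Y):=Y_{00}-Y_{01}Y_{11}^{-1}Y_{10}\in\cJ_0.\]
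The map $\iota_Y$ is even, $\iota_{tY}=\iota_Y$ for $t>0$, and $Y\iota_Y=\sigma(Y)=\iota_Y^*Y\iota_Y$. The derivative of $\iota_Y$ with respect to $Y$ takes values in $K_1$, while $Y\iota_Y$ takes values in $K_0$. Therefore
\begin{equation}\label{schur}
\ker Y=\iota_Y(\ker\sigma(Y)),\qquad d\sigma_Y(Z)=\iota_Y^*Z\iota_Y.
\end{equation}

\subsection{The critical points of \texorpdfstring{$\Phi$}{Phi}}
We define $\Gamma\colon K\to\cJ$ by $\Gamma(a):=L(\tau(u_0)-\cR(u_0,a))$. Then $B=\Gamma(\psi_0)$, and the derivative of $\Gamma$ at $\psi_0$ is $\Gamma_*v=-2L(\cR(u_0;\psi_0,v))$. We put
\begin{equation}\label{defG}
Gv:=-(\Gamma_*v)\psi_0,\qquad\text{so that}\qquad\langle Gv,w\rangle=4\langle\cR(u_0;\psi_0,v),\cR(u_0;\psi_0,w)\rangle.
\end{equation}
In particular, $G$ is symmetric and $G\ge0$.

\begin{lemma}\label{lemPhi}
At $\psi_0$, the gradient of $\Phi$ is $-B\psi_0$ and the Hessian is $G-B$. Assume $B\psi_0=0$, and let $S_0:=\cJ_0\psi_0\subset K_0$ and $S:=S_0\oplus K_1$. Then $\cR(u_0;\psi_0,v)=0$ and $Gv=Bv=0$ for all $v\in S^\perp\subset K$. Inequality \eqref{rank} holds, and $\psi_0$ is nondegenerate if and only if
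\begin{enumerate}
\item[(N1)] the map $\cJ_0\to K_0$, $Z\mapsto Z\psi_0$, is injective, and
\item[(N2)] $G-B$ is invertible on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d\Phi_a(v)=-2\langle\tau(u_0)-\cR(u_0,a),\cR(u_0;a,v)\rangle=-\langle\Gamma(a)a,v\rangle$, which gives the gradient and the Hessian. Let $v\in S^\perp$. Both $v$ and $\psi_0$ lie in $K_0$, so for every $X$
\[2\langle X,\cR(u_0;\psi_0,v)\rangle=\langle L(X)_{00}\psi_0,v\rangle=0.\]
Hence $Gv=Bv=0$, and $\rank(G-B)\le\dim S\le\rank B+\dim\cJ_0$. Equality in the first step is (N2), and equality in the second is (N1).
\end{proof}

\section{Setup for the contraction argument}\label{secsetup}
In this section $\psi_0\in K$ is arbitrary. Constants may depend on $M$, $N$, $u_0$ and $\psi_0$, but not on $T$.

\subsection{Reduction of the Dirac equation to \texorpdfstring{$K$}{K}}
Let $\pi$ be the nearest point projection from a tubular neighborhood onto $N$, and let $\cU$ be a small open ball around $u_0$ in $C^1(M,\R^q)$. Following \cite{Wit}, for $u\in\cU$ we identify $u_0^*TN$ with $(\pi\circ u)^*TN$ by the parallel transport $P^u$ along shortest geodesics. Then
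\[D_u:=(P^u)^{-1}\D^{\pi\circ u}P^u=\D^{u_0}+W(u)\]
with a symmetric odd bundle endomorphism $W(u)$. Indeed, $W(u)$ is the Clifford contraction of the pull-back under $(u_0,\pi\circ u)$ of a smooth one-form near the diagonal of $N\times N$. This form is the difference of the connections of the two factors, compared by parallel transport. In particular, $W(u)$ is affine in $du$, and $W\colon\cU\to C^0$ is smooth. Its derivative has the form
\begin{equation}\label{dW}
dW_u(X)=w_0(u)X+w_1(u)\,dX,
\end{equation}
where the coefficients $w_0(u)\in C^0$ and $w_1(u)\in C^1$ depend smoothly on $u\in\cU$. The variation formula for a pull-back connection gives $dW_{u_0}(X)=R_X$ for $X$ tangent to $N$.

\begin{lemma}\label{lemred}
If $\cU$ is small enough, there are smooth maps $u\mapsto\hat\Psi_u\in\mathrm{Hom}(K,W^1_p)$ and $A\colon\cU\to\cJ$ such that the following holds with $\Psi_u:=P^u\hat\Psi_u$.
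\begin{enumerate}
\item[(i)] $\hat\Psi_u$ is even, $\hat\Psi_ua-a\perp K$, $\hat\Psi_{u_0}a=a$, and $A(u_0)=0$.
\item[(ii)] $\ker\D^{\pi\circ u}=\Psi_u(\ker A(u))$.
\item[(iii)] $dA_u$ extends to a bounded operator $C^0(M,\R^q)\to\cJ$. This extension and $\hat\Psi_u$ are Lipschitz continuous in $u\in\cU$. For $X$ tangent to $N$ we have $dA_{u_0}(X)=L(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be the $L^2$-projection onto $K^\perp$. By \eqref{iso}, $QD_u\colon W^1_p\cap K^\perp\to L^p\cap K^\perp$ is invertible for $u$ near $u_0$. We set
\[\hat\Psi_ua:=a-(QD_u)^{-1}QW(u)a,\qquad A(u)a:=D_u\hat\Psi_ua.\]
Thus $\hat\Psi_ua$ is the only $W^1_p$-section with $K$-component $a$ that $D_u$ maps into $K$. This gives (i) and (ii). The operator $A(u)$ is odd, and it is symmetric because $\langle A(u)a,b\rangle=\langle D_u\hat\Psi_ua,\hat\Psi_ub\rangle$.

We differentiate the last identity. The derivative of $\hat\Psi_u$ takes values in $K^\perp$, and $D_u\hat\Psi_u$ takes values in $K$. Hence
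\[\langle dA_u(X)a,b\rangle=\langle dW_u(X)\hat\Psi_ua,\hat\Psi_ub\rangle.\]
For $u=u_0$ and tangent $X$ this is $\langle L(X)a,b\rangle$. In general we insert \eqref{dW} and integrate the term containing $dX$ by parts. Since $W^1_p$ is a Banach algebra, the result is the integral of $X$ against an $L^p$-function that depends smoothly on $u\in\cU$. After shrinking $\cU$ we obtain (iii).
\end{proof}

\subsection{The heat equation for a prescribed curve in \texorpdfstring{$K$}{K}}
For a curve $a$ in a finite dimensional normed space we write $|a|_t:=\sup_{s\le t}|a(s)|$. Let
\[\mathcal B_T:=\{a\in C^0([0,T];K)\mid|a-\psi_0|_T\le1\}.\]
We fix a closed ball $\cU_2\subset\cU$ around $u_0$ in $C^2(M,\R^q)$.

\begin{lemma}\label{lemheat}
If $T$ is small enough, then for every $a\in\mathcal B_T$ there is a unique $N$-valued map $u^a\in C^0([0,T];\cU_2)\cap C^1([0,T];C^0)$ with
\begin{equation}\label{ua}
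\partial_tu^a=\tau(u^a)-\cR(u^a,\Psi_{u^a}a),\qquad u^a|_{t=0}=u_0.
\end{equation}
It depends Lipschitz continuously on $a$. The curve $A(u^a_t)$ is of class $C^1$, and
\begin{equation}\label{Adot}
\frac d{dt}A(u^a_t)=\Gamma(a(t))+\zeta[a](t),
\end{equation}
where, for all $a,\tilde a\in\mathcal B_T$ and $t\le T$,
\begin{equation}\label{zeta}
|\zeta[a]|_t\le\varepsilon(t),\qquad|\zeta[a]-\zeta[\tilde a]|_t\le\varepsilon(t)\,|a-\tilde a|_t.
\end{equation}
Here $\varepsilon$ is a fixed continuous non-decreasing function with $\varepsilon(0)=0$.
\end{lemma}
\begin{proof}
For $N$-valued maps, \eqref{ua} reads $\partial_tu-\Delta u=F(u,a)$ with
\[F(u,a):=-d^2\pi_u(du(e_\alpha),du(e_\alpha))-\cR(\pi\circ u,\Psi_ua).\]
By Lemma \ref{lemred}, $F$ is a polynomial in $a$ whose coefficients are bounded Lipschitz maps $\cU_2\to C^{1/2}$. By \eqref{heat}, the map
\[u\mapsto e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}F(u_s,a(s))\,ds\]
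is therefore a contraction of $C^0([0,T];\cU_2)$ for small $T$, uniformly in $a$. Its fixed point $u^a$ satisfies
\begin{equation}\label{uest}
\|u^a_t-u_0\|_{C^2}\le\|e^{t\Delta}u_0-u_0\|_{C^2}+Ct^{1/4},\qquad\|u^a_t-u^{\tilde a}_t\|_{C^2}\le Ct^{1/4}|a-\tilde a|_t.
\end{equation}
Since $\Delta u^a+F(u^a,a)$ is continuous, $u^a\in C^1([0,T];C^0)$. Conversely, every solution in the stated class is a fixed point by Duhamel's formula.

To see that $u=u^a$ takes values in $N$ we argue as in \cite{CJSZ,Wit}. The vector $\rho:=u-\pi\circ u$ is normal to $N$ at $\pi\circ u$, whereas
\[(\partial_t-\Delta)\rho=-\cR(\pi\circ u,\Psi_ua)-d\pi_u(F(u,a))\]
is tangent. Hence $(\partial_t-\Delta)|\rho|^2=-2|d\rho|^2\le0$, and $\rho=0$ by the maximum principle.

Next we write $A(u_{t+h})-A(u_t)$ as the integral of $dA$ along the segment from $u_t$ to $u_{t+h}$. Lemma \ref{lemred}(iii) shows that $A(u_t)$ is of class $C^1$, with derivative $\tilde\Gamma(u_t,a(t))$, where
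\[\tilde\Gamma(u,a):=dA_u\big(\Delta u+F(u,a)\big).\]
This is a polynomial in $a$ whose coefficients are Lipschitz continuous on $\cU_2$, and $\tilde\Gamma(u_0,.)=\Gamma$. So $\zeta[a](t)=\tilde\Gamma(u^a_t,a(t))-\tilde\Gamma(u_0,a(t))$ satisfies $|\zeta[a](t)|\le C\|u^a_t-u_0\|_{C^2}$ and
\[|\zeta[a](t)-\zeta[\tilde a](t)|\le C\|u^a_t-u^{\tilde a}_t\|_{C^2}+C\|u^{\tilde a}_t-u_0\|_{C^2}\,|a(t)-\tilde a(t)|.\]
Now \eqref{zeta} follows from \eqref{uest}.
\end{proof}

\section{The constraint equation}\label{secconstraint}
In this section $\psi_0$ is a nondegenerate critical point of $\Phi$. We look for a curve $a$ such that $Y(t)=A(u^a_t)/t$ satisfies $Ya=0$. By \eqref{schur} it suffices that $a=\iota_Yb$ for some $b\in K_0$ and that $\sigma(A(u^a_t))=0$. By \eqref{schur} and \eqref{Adot}, the time derivative of the last equation is
\begin{equation}\label{hidden}
\iota_Y^*\big(\Gamma(\iota_Yb)+\zeta\big)\iota_Y=0.
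\end{equation}

\subsection{Solving for the spinor}
\begin{lemma}\label{lemift}
The quadratic form of $G$ is positive definite on $S_0$. For $(Y,\zeta)\in\cJ\times\cJ$ near $(B,0)$, equation \eqref{hidden} has exactly one solution $b=b(Y,\zeta)\in\psi_0+S_0$ near $\psi_0$. It is smooth in $(Y,\zeta)$, and $b(B,0)=\psi_0$.
\end{lemma}
\begin{proof}
Let $v\in S_0$ with $\langle Gv,v\rangle=0$. Then $Gv=0$ because $G\ge0$. Also $Bv=0$, so $v=0$ by (N2).

The left hand side of \eqref{hidden} lies in $\cJ_0$ and vanishes at $(Y,\zeta,b)=(B,0,\psi_0)$. Its derivative with respect to $b$ at this point is the map $S_0\to\cJ_0$, $v\mapsto(\Gamma_*v)_{00}$. This map is injective, since $\langle(\Gamma_*v)_{00}\psi_0,v\rangle=-\langle Gv,v\rangle$. By (N1) we have $\dim S_0=\dim\cJ_0$, so the implicit function theorem applies.
\end{proof}

For $(Y,\zeta)$ near $(B,0)$ we now define
\[\ba(Y,\zeta):=\iota_Yb(Y,\zeta),\qquad f(Y,\zeta):=-Y+\Gamma(\ba(Y,\zeta))+\zeta.\]
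Then $\ba(B,0)=\psi_0$ and $f(B,0)=0$.

\subsection{The spectrum of the linearization}
\begin{lemma}\label{lemspec}
The eigenvalues of $\Lambda:=\partial_Yf(B,0)\in\mathrm{End}(\cJ)$ are real and non-zero. Counted with algebraic multiplicity, exactly $\nu=n_+(B)-n_-(G-B)$ of them are positive.
\end{lemma}
\begin{proof}
Let $\ba_*:=\partial_Y\ba(B,0)\colon\cJ\to S$. The operator $\Lambda+1=\Gamma_*\ba_*$ has the same non-zero eigenvalues, with the same multiplicities, as $\ba_*\Gamma_*\in\mathrm{End}(S)$.

We write $G|_S$ in blocks with respect to $S=S_0\oplus K_1$. By Lemma \ref{lemift}, $G_{00}>0$, and we put $\hat G:=G_{11}-G_{10}G_{00}^{-1}G_{01}\ge0$. On $S$, the form $G-B$ is congruent to $G_{00}\oplus(\hat G-B_{11})$. Hence $\hat G-B_{11}$ is invertible by (N2), and
\begin{equation}\label{index}
n_-(\hat G-B_{11})=n_-(G-B).
\end{equation}

Let $Z\in\cJ$ and $v=\ba_*Z$. We differentiate \eqref{hidden} with respect to $Y$. Since $B\iota_B=0$, we get $(\Gamma_*v)_{00}=0$. Applying this to $\psi_0$ shows that $v$ lies in
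\[S':=\{w\in S\mid P_0Gw=0\}.\]
The projection $w\mapsto w_1$ identifies $S'$ with $K_1$, and $Gw=\hat Gw_1$ for $w\in S'$. From the definition of $\iota_Y$ we get $v_1=-B_{11}^{-1}Z_{10}\psi_0$. For $Z=\Gamma_*w$ with $w\in S'$, equation \eqref{defG} turns this into $v_1=B_{11}^{-1}\hat Gw_1$.

So $\ba_*\Gamma_*$ maps $S$ into $S'$ and acts on $S'\cong K_1$ as $B_{11}^{-1}\hat G$. The non-zero eigenvalues of $\Lambda+1$ are therefore those of the symmetric operator $\Omega:=\hat G^{1/2}B_{11}^{-1}\hat G^{1/2}$. In particular they are real. The matrix
\[\begin{pmatrix}B_{11}&\hat G^{1/2}\\\hat G^{1/2}&1\end{pmatrix}\]
is congruent both to $B_{11}\oplus(1-\Omega)$ and to $(B_{11}-\hat G)\oplus1$. Thus $1-\Omega$ is invertible, and by \eqref{index}
\[n_-(B)+n_-(1-\Omega)=n_-(B_{11}-\hat G)=\rank B-n_-(G-B).\]
Hence $\Omega$ has exactly $\nu$ eigenvalues larger than $1$.
\end{proof}

\section{Short time existence}\label{secshort}
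\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: The necessary condition.} Let $(u,\psi)$ be a solution, and let $\tilde a(t)$ be the $K$-component of $(P^{u_t})^{-1}\psi_t$. For small $T$ we have $\tilde a\in\mathcal B_T$ and $\tilde a(0)=\psi_0$. Lemmas \ref{lemred} and \ref{lemheat} give $\psi_t=\Psi_{u_t}\tilde a(t)$, $A(u_t)\tilde a(t)=0$, and $u=u^{\tilde a}$. By \eqref{Adot}, $A(u_t)/t\to B$ as $t\to0$. Hence $B\psi_0=0$, which proves (i) by Lemma \ref{lemPhi}.

\medskip\noindent
\textbf{Step 2: The singular equation.} From now on $\psi_0$ is a nondegenerate critical point. Let $\delta>0$ be so small that $\ba$ is defined, with $|\ba-\psi_0|\le1$, for $|Y-B|,|\zeta|\le\delta$. Let $T$ be so small that $\varepsilon(T)\le\delta$. The constants below are independent of small $\delta$ and $T$. We set
\[\mathcal Y_T:=\{y\in C^0([0,T];\cJ)\mid y(0)=0,\ |y|_T\le\delta\}.\]
For $y\in\mathcal Y_T$ and small $T$, the map $a\mapsto\ba(B+y,\zeta[a])$ is a contraction of $\mathcal B_T$ by \eqref{zeta}. Its fixed point $a_y$ satisfies $a_y(0)=\psi_0$ and $|a_y-a_{\tilde y}|_t\le C|y-\tilde y|_t$ for all $t\le T$. We consider the equation
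\begin{equation}\label{fuchs}
t\dot y=f(B+y,\zeta[a_y])=:\Lambda y+\cN(y)\qquad\text{on }(0,T].
\end{equation}
Since $|\partial_Yf-\Lambda|\le C\delta$, the estimates \eqref{zeta} give $\cN(y)(0)=0$ and
\begin{equation}\label{Nest}
|\cN(0)|_T\le C\varepsilon(T),\qquad|\cN(y)-\cN(\tilde y)|_t\le C\delta\,|y-\tilde y|_t.
\end{equation}

Let $\cJ=\cJ^+\oplus\cJ^-$ be the splitting given by the positive and the negative eigenvalues of $\Lambda$. By Lemma \ref{lemspec}, $\dim\cJ^+=\nu$. There is $\gamma>0$ such that $r^\Lambda:=e^{\Lambda\log r}$ has norm at most $Cr^\gamma$ on $\cJ^+$ for $r\le1$, and at most $Cr^{-\gamma}$ on $\cJ^-$ for $r\ge1$. Let $\eta\in\cJ^+$ and let $h\in C^0([0,T];\cJ)$ with $h(0)=0$. The only bounded solution of $t\dot y=\Lambda y+h$ with $y^+(T)=\eta$ is
\[\mathcal S(\eta,h)(t):=\Big(\frac tT\Big)^\Lambda\eta-\int_t^T\Big(\frac ts\Big)^\Lambda h^+(s)\frac{ds}s+\int_0^t\Big(\frac ts\Big)^\Lambda h^-(s)\frac{ds}s.\]
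It satisfies $|\mathcal S(\eta,h)|_T\le C_0(|\eta|+|h|_T)$ with $C_0$ independent of $T$. It tends to zero as $t\to0$, as one sees by substituting $s=rt$ and using dominated convergence.

With $C$ as in \eqref{Nest}, we first fix $\delta$ such that $C_0C\delta\le\frac12$. Then we take $T$ so small that also $C_0C\varepsilon(T)\le\frac\delta4$. For every $\eta$ in the ball
\[\mathbb B:=\{\eta\in\cJ^+\mid|\eta|\le\delta/(4C_0)\},\]
the map $y\mapsto\mathcal S(\eta,\cN(y))$ is then a contraction of $\mathcal Y_T$. Hence \eqref{fuchs} has exactly one solution $y_\eta\in\mathcal Y_T$ with $y^+_\eta(T)=\eta$, and it is continuous in $\eta$. Note that $\mathbb B$ does not depend on $T$.

\medskip\noindent
\textbf{Step 3: Construction of the solutions.} Let $Y:=B+y_\eta$, $a:=a_{y_\eta}$, and $u:=u^a$. By \eqref{fuchs} and \eqref{Adot},
\[\frac d{dt}(tY)=\Gamma(a)+\zeta[a]=\frac d{dt}A(u_t),\]
hence $A(u_t)=tY(t)$. Since $a=\ba(Y,\zeta[a])$, equations \eqref{schur} and \eqref{hidden} give $\frac d{dt}\sigma(tY)=0$ for $t>0$. Moreover $\sigma(tY)=t\sigma(Y)\to0$ as $t\to0$. Therefore $\sigma(Y)=0$, and
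\[a(t)\in\iota_{Y(t)}(K_0)=\ker A(u_t)\qquad\text{for }t>0.\]
By Lemma \ref{lemred}, $(u^{T,\eta},\psi^{T,\eta}):=(u,\Psi_ua)$ solves \eqref{flow}, and $\dim\ker\D^{u_t}=\dim K_0$ for $t>0$.

Suppose that $u^{T,\eta}=u^{T,\tilde\eta}$ on $[0,t_0]$ with $t_0>0$. Then $y_\eta=y_{\tilde\eta}$ on $[0,t_0]$. On $[t_0,T]$ equation \eqref{fuchs} is not singular, so \eqref{Nest} and Gronwall's inequality give $y_\eta=y_{\tilde\eta}$ on $[0,T]$. Thus $\eta=\tilde\eta$, and (ii) is proved.

\medskip\noindent
\textbf{Step 4: There are no other solutions.} Let $(u,\psi)$ and $\tilde a$ be as in Step 1. Put $Y(t):=A(u_t)/t$ and $Y(0):=B$. All of the following holds for small $t$. From $Y\tilde a=0$ and \eqref{schur} we get $\tilde a=\iota_Y\tilde b$ and $\sigma(Y)\tilde b=0$, where $\tilde b:=P_0\tilde a$. Condition (N1) is open, so it holds with $\tilde b(t)$ in place of $\psi_0$. Hence $\sigma(Y)=0$.

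Next we move $\tilde b$ into $\psi_0+S_0$ without changing $u$. Define $\mu\colon K_0\to\cJ_0^*$ by $\mu(b)(Z):=\langle Zb,b\rangle$. Then $d\mu_{\psi_0}(v)(Z)=2\langle Z\psi_0,v\rangle$, so $d\mu_{\psi_0}\colon S_0\to\cJ_0^*$ is an isomorphism by (N1). Hence there is a continuous curve $b(t)\in\psi_0+S_0$ with $b(0)=\psi_0$ and $\mu(b)=\mu(\tilde b)$. The map $\Theta:=\Psi_{u_t}\iota_{Y(t)}$ is even. For every vector field $X$ along $u_t$ we thus have $\Theta^*R_X\Theta\in\cJ_0$, and by \eqref{defR}
\begin{equation}\label{gauge}
2\langle X,\cR(u_t,\Theta v)\rangle=\mu(v)(\Theta^*R_X\Theta)\qquad\text{for all }v\in K_0.
\end{equation}
So $a:=\iota_Yb$ satisfies $\cR(u,\Psi_ua)=\cR(u,\psi)$, and therefore $u=u^a$.

Differentiating $\sigma(A(u_t))=0$ now yields \eqref{hidden} with $\zeta=\zeta[a]$. By Lemma \ref{lemift} we have $a=\ba(Y,\zeta[a])$. For small $T$, the curve $y:=Y-B$ lies in $\mathcal Y_T$ and $\eta:=y^+(T)$ lies in $\mathbb B$. It follows that $a=a_y$, and by \eqref{Adot} the curve $y$ solves \eqref{fuchs}. Hence $y=y_\eta$ and $u=u^{T,\eta}$. Finally, if $B=0$, then $\nu=-n_-(G)=0$. This proves (iii).
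\end{proof}

\begin{remark}\label{remwit}
Assume \eqref{wit}. The scalars $\mathbb C$, respectively $\mathbb H$, lie in $\cA_m$ and commute with Clifford multiplication. They preserve the eigenspaces of every $Z\in\cJ$, so $Z$ is a multiple of the identity. There is also an invertible $\xi\in\cA_m$ with $\xi'=-\xi$, namely the volume element if $m$ is even and the real structure if $m\equiv1\ (\mathrm{mod}\ 8)$, see \cite[Section 1.7]{Fri}. Hence $\cJ=0$. Then $L=0$, $\Phi$ is constant, and both sides of \eqref{rank} vanish. So Theorem \ref{main} applies to every $\psi_0$, with $B=0$. By \eqref{gauge} we have $\cR(u,\psi)=0$, in accordance with \cite{Amm}. The spinors can therefore be normalized, and $u$ has the usual H\"older regularity of the heat flow for harmonic maps. This recovers \cite[Theorem 1.1]{Wit}.
\end{remark}

\begin{remark}
Let $m\equiv3\ (\mathrm{mod}\ 8)$ and $\dim_{\mathbb H}K=1$, or $m\equiv7\ (\mathrm{mod}\ 8)$ and $\dim_{\mathbb C}K=1$. Here the volume element acts as $\pm1$, so $\xi'=\xi$ for all $\xi$ and $\cJ=\R\,\mathrm{id}$. Suppose that $\cR_0:=\cR(u_0,\psi_0)\ne0$. Then $G\ne0$, so $\psi_0$ is nondegenerate as soon as it is critical. Thus \eqref{flow} is solvable if and only if $\langle\tau(u_0),\cR_0\rangle=\|\cR_0\|^2$, and the mapping part is then unique for small times.
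\end{remark}

\section{Initial values}\label{secinitial}
\subsection{Nondegeneracy is generic}
For $H\in\cJ$ we set $\Phi_H(\psi):=\frac12\|\cR(u_0,\psi)\|^2-\frac12\langle H\psi,\psi\rangle$. Up to a constant, $\Phi=\Phi_H$ for $H=L(\tau(u_0))$. Lemma \ref{lemPhi} and the definition of nondegeneracy apply to every $\Phi_H$, with $B=H-L(\cR(u_0,\psi_0))$. The following statement is analogous to the genericity of strict complementarity in semidefinite programming \cite{AHO}.

\begin{proposition}\label{generic}
For Lebesgue almost every $H\in\cJ$, all critical points of $\Phi_H$ are nondegenerate.
\end{proposition}
\begin{proof}
By \eqref{schur}, the elements of $\cJ$ of rank $r$ form a submanifold, possibly with components of different dimensions. Its tangent space at $B$ is $\{Z\mid Z_{00}=0\}$. Hence
\[\mathcal M_r:=\{(B,\psi_0)\in\cJ\times K\mid\rank B=r,\ B\psi_0=0\}\]
is a manifold. Its tangent space at $(B,\psi_0)$ is $\{(Z,v)\mid Z_{00}=0,\ Z\psi_0+Bv=0\}$ and has dimension $\dim\cJ-\dim\cJ_0+\dim K_0$. The critical points of $\Phi_H$ correspond to the preimages of $H$ under the maps
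\[\Xi\colon\mathcal M_r\to\cJ,\qquad\Xi(B,\psi_0):=B+L(\cR(u_0,\psi_0)).\]
By Sard's theorem, almost every $H$ is a regular value for all $r$.

Let $(B,\psi_0)$ be a regular point. The kernel of $d\Xi(Z,v)=Z-\Gamma_*v$ then has dimension $\dim K_0-\dim\cJ_0$. By Lemma \ref{lemPhi} it contains $\{0\}\times S^\perp$, which has dimension $\dim K_0-\dim S_0$. Since $\dim S_0\le\dim\cJ_0$, we conclude that (N1) holds and that $\ker d\Xi=\{0\}\times S^\perp$.

Now let $(G-B)v=0$ and put $Z:=\Gamma_*v$. Then $Z\psi_0+Bv=0$ by \eqref{defG}. This implies $Z_{00}\psi_0=0$, so $Z_{00}=0$ by (N1). Thus $(Z,v)\in\ker d\Xi$ and $v\in S^\perp$, which proves (N2).
\end{proof}

\subsection{Examples in every dimension}
\begin{proof}[Proof of Theorem \ref{examples}]
\textbf{Step 1: A twisting bundle.} Let $E:=(\Sigma M)^{\oplus k}$, regarded as a real Euclidean bundle with the spin connection $\nabla$. We identify $\Sigma M\otimes_\R E$ with $\mathrm{Hom}_\R(E,\Sigma M)$. On the unit sphere $R^{\Sigma M}(e_\alpha,e_\beta)=-\frac12e_\alpha e_\beta$ for $\alpha\ne\beta$. The Weitzenb\"ock formula therefore reads
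\[(\D^E)^2=\nabla^*\nabla+\frac12\sum_{\alpha<\beta}(1-e_\alpha e_\beta\otimes e_\alpha e_\beta).\]
Here $e_\alpha e_\beta\otimes e_\alpha e_\beta$ is conjugation by $e_\alpha e_\beta$, which is a symmetric involution. So all terms are non-negative, and $\ker\D^E=\cA_m^k$ consists of the rows $\varphi=(\varphi_1,\dots,\varphi_k)$ with entries in $\cA_m$. These sections are parallel.

Let $\tilde\cJ$ be the space of symmetric endomorphisms $Z$ of $\cA_m^k$ with $Z\xi=\xi'Z$ for all $\xi\in\cA_m$. They are the maps $Z\varphi=\varphi'c$, where $c$ is a $k\times k$ matrix over $\cA_m$ with $c^*=c'$. For such $Z$ we define a one-form $\omega_Z$ with values in $\mathrm{End}(E)$ by $\omega_Z(e):=\frac1mec$. It is skew-symmetric, since $(ec)^*=-c'e=-ec$. For $\varphi\in\cA_m^k$ we have
\begin{equation}\label{omega}
\big((e_\alpha\cdot)\otimes\omega_Z(e_\alpha)\big)\varphi=-\tfrac1me_\alpha\varphi e_\alpha c=\varphi'c=Z\varphi.
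\end{equation}

\medskip\noindent
\textbf{Step 2: The target.} We choose $r_0>0$ and a linear isomorphism $\ell\colon\R\times\R^l\to\tilde\cJ$. We write the points of the flat manifold $N_0:=(\R^{m+1}\setminus\{0\})\times\R^l$ as $(rx,z)$ with $r>0$ and $x\in S^m$. We pull $E$ back to $N_0$ and equip it with the metric connection $\nabla+\omega_{\ell(r-r_0,z)}$. This connection defines a Riemannian metric on the total space, for which horizontal and vertical vectors are orthogonal. Fiberwise multiplication by $-1$ is an isometry. Hence the zero section $N_0$ is totally geodesic. Its normal bundle is $E$ with the given connection.

Let $u_0(x):=(r_0x,0)$. By doubling a compact neighborhood of $u_0(M)$ we obtain a closed Riemannian manifold $N$ that contains a smaller neighborhood isometrically. Then $u_0^*TN$ is the sum of $E$ and a trivial flat bundle. As $S^m$ has no harmonic spinors, $K=\cA_m^k$.

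For $w\in\R\times\R^l$, let $X_w$ be the vector field along $u_0$ with constant components $w$ in the coordinates $(r,z)$. The curvature $R^{TN}(X_w,du_0(e))$ acts on $E$ as $\omega_{\ell(w)}(e)$, so $L(X_w)=\ell(w)$ by \eqref{omega}. Thus $\tilde\cJ\subset\operatorname{im}L\subset\cJ\subset\tilde\cJ$, and these spaces coincide.

We claim that $\cR(u_0,\varphi)$ is one of the fields $X_w$ for every $\varphi\in K$. For vertical $X$, the expression $(\varphi,R_X\varphi)$ involves the curvature tensor with exactly three vertical arguments. It vanishes because of the isometry $-1$. For $X=du_0(e_1)$ we use that $\varphi$ is parallel and get
\[R_X\varphi=-e_\alpha\cdot R^{\Sigma M}(e_1,e_\alpha)\varphi=\tfrac{m-1}2\,e_1\cdot\varphi,\]
which is orthogonal to $\varphi$. Finally, $(\varphi,R_{X_w}\varphi)$ is constant on $M$ by \eqref{omega}. This proves the claim.

We fix an inner product on $\cJ$ and only admit those $\ell$ for which $X_w\mapsto\ell(w)$ is an isometry with respect to the $L^2$-product. By the claim, the inner product of $L(\cR(u_0;\varphi,\chi))$ with $Z\in\cJ$ is then $\frac12\langle Z\varphi,\chi\rangle$. Hence $L(\cR(u_0;\varphi,\chi))$ does not depend on $r_0$ and $\ell$. On the other hand,
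\[H=L(\tau(u_0))=-mr_0\,\ell(1,0)\]
can be made equal to any non-zero element of $\cJ$.

\medskip\noindent
\textbf{Step 3: The choice of $H$.} Let $\psi_0:=(1,0,\dots,0)$. The element $Z\in\cJ$ with matrix $c=1$ has $\langle Z\psi_0,\psi_0\rangle>0$, so $\cR(u_0,\psi_0)\ne0$. For $\beta>0$, let $B_\beta\in\cJ$ have the matrix $\mathrm{diag}(0,\beta,\dots,\beta)$. We choose $H:=B_\beta+L(\cR(u_0,\psi_0))$, which is non-zero because $\langle H\psi_0,\psi_0\rangle=2\|\cR(u_0,\psi_0)\|^2$.

Then $B=B_\beta$, the spinor $\psi_0$ is critical, and $K_0=\cA_m\psi_0$. The last fact implies (N1). Since $Z\psi_0$ is the first row of the matrix of $Z$, we have $\cJ\psi_0=S$. As $L$ is onto, $\cR(u_0;\psi_0,v)$ vanishes only for $v\perp S$. Hence $G$ is positive definite on $S$, and it does not depend on $\beta$.

For small $\beta$, the form $G-B$ is positive definite on $S$. So $\psi_0$ is nondegenerate with $\nu=n_+(B)\ge k-1$, which gives (ii). For large $\beta$ we use that $G-B$ is congruent on $S$ to $G_{00}\oplus(\hat G-B_{11})$, in the notation of Lemma \ref{lemspec}. This form is invertible and has $n_+(B)$ negative eigenvalues. So $\psi_0$ is nondegenerate with $\nu=0$, which gives (i).

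If $m\equiv3\ (\mathrm{mod}\ 8)$ and $k=1$, then $K=\cA_m=\mathbb H$, and we can take $H=-\mathrm{id}$. The function $\Phi_H$ then has positive radial derivative away from zero. The last assertion follows from Theorem \ref{main}(i).
\end{proof}

\section{Long time existence on surfaces}\label{seclong}
In this section the assumptions of Theorem \ref{global} are in force. We orient $N$ such that $u^*TN$ has degree $d>0$ for $u\in\mathfrak h$, and we denote its complex structure by $J$. Let $\mathcal H$ be the finite dimensional space of vector fields on $M$ dual to harmonic one-forms, with a fixed norm $|.|$.

\subsection{The flow of special maps}
For curvature $-1$, equation \eqref{defR} becomes
\begin{equation}\label{RV}
\cR(u,\psi)=J\,du(V_\psi),\qquad V_\psi:=\tfrac12(J\psi,e_\alpha\cdot\psi)e_\alpha,
\end{equation}
compare \cite{JZ2} for tori. If $\varphi,\chi\in\ker\D^u$, then $(\varphi,e_\alpha\cdot\chi)e_\alpha$ is divergence free. We apply this with $\varphi=J\psi$, once with $\chi=\psi$ and once with $\chi=e_1e_2\cdot\psi$. It follows that $V_\psi\in\mathcal H$ for $\psi\in\ker\D^u$. Thus every solution of \eqref{flow} satisfies
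\begin{equation}\label{flowV}
\partial_tu=\tau(u)-J\,du(V_t)
\end{equation}
with a continuous curve $V_t\in\mathcal H$. If $u_0$ is smooth, parabolic regularity shows that $u$ is of class $C^1$ in time with values in every $C^k(M,\R^q)$.

Let $u\in\mathfrak h$ be smooth. The connection makes $u^*TN$ a holomorphic line bundle, and the spin structure is a square root $\kappa$ of the canonical bundle of $M$. The space $\{\psi\in\ker\D^u\mid J\psi=i\psi\}$ is the kernel of the Dirac operator on $\Sigma M\otimes_{\mathbb C}u^*TN$. It splits by chirality as $K^+(u)\oplus K^-(u)$. By \cite{Hit} and Serre duality,
\[K^+(u)\cong H^0(\kappa\otimes u^*TN),\qquad K^-(u)\cong\overline{H^0(\kappa\otimes(u^*TN)^{-1})}.\]
The quaternionic structure $j$ commutes with $J$ and with Clifford multiplication, and anticommutes with $i$. Hence $\ker\D^u=(K^+\oplus K^-)\oplus j(K^+\oplus K^-)$, and the Riemann--Roch theorem gives
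\[\dim_{\mathbb H}\ker\D^u=d+2\dim_{\mathbb C}K^-(u).\]
The quotient of two independent holomorphic sections of $\kappa\otimes(u^*TN)^{-1}$ would be a non-constant meromorphic function of degree at most $g-1-d$. So $\dim_{\mathbb C}K^-(u)=1$ for all special $u$. In particular, all special maps have kernels of the same dimension. By Lemma \ref{lemred}, the spaces $K^\pm(u)$ form continuous vector bundles over the set of smooth special maps with the $C^2$-topology.

Let $\Pi_u$ be the $L^2$-projection onto the span of all $\cR(u;\varphi,\chi)$ with $\varphi,\chi\in\ker\D^u$.

\begin{lemma}\label{lemspecial}
Let $u$ be smooth and special, and let $\varphi^-\in K^-(u)$ with $\|\varphi^-\|=1$. There is a unique spinor $\psi=\psi(u,\varphi^-)\in\varphi^-+K^+(u)$ with $\cR(u,\psi)=\Pi_u\tau(u)$, and it depends continuously on $(u,\varphi^-)$. For $u_0=u$ it is a nondegenerate critical point of $\Phi$ with $B=0$.
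\end{lemma}
\begin{proof}
An element of $\cJ$ is symmetric, commutes with $i$, $j$ and $J$, and reverses chirality. It is therefore determined by a complex linear map $K^-\to K^+$. Hence
\[\dim\operatorname{im}\Pi_u=\rank L\le\dim\cJ\le\dim K^+.\]
The bilinear map $\cR(u;.,.)$ vanishes on spinors of equal chirality. So the map
\[K^+\to\operatorname{im}\Pi_u,\qquad\varphi^+\mapsto\cR(u,\varphi^++\varphi^-)=2\cR(u;\varphi^+,\varphi^-)\]
is $\R$-linear. We show that it is injective. Let $\varphi^+\ne0$. Both $\varphi^\pm$ have only finitely many zeros. Away from these, the form $(V_{\varphi^++\varphi^-},e)=(J\varphi^-,e\cdot\varphi^+)$ is non-zero, because $e\cdot\varphi^+$ runs through the complex line containing $J\varphi^-$. Since $\deg u\ne0$, the differential $du$ is invertible on a non-empty open set. Injectivity follows from \eqref{RV}.

By the dimension count the map is bijective. This gives $\psi$ and its continuity. We have $B=L(\tau(u)-\Pi_u\tau(u))=0$. By \eqref{defG} and the injectivity, the form of $G$ is positive definite on $K^+$. Hence $\rank G\ge\dim\cJ$, and equality holds in \eqref{rank}.
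\end{proof}

\subsection{An estimate for the multiplier}
\begin{lemma}\label{lemmult}
For every $E_0>0$ there is $C>0$ such that all smooth $u\in\mathfrak h$ with $\|du\|\le E_0$ and all $V\in\mathcal H$ satisfy
\[|V|\le C\big(1+\|\tau(u)-J\,du(V)\|\big),\qquad|V|\le C\|du(V)\|.\]
\end{lemma}
\begin{proof}
The second inequality follows from the first by replacing $V$ with $sV$ and letting $s\to\infty$. Suppose that the first fails. Then there are $u_n$ and $V_n$ with
\[|V_n|>n\big(1+\|\tau(u_n)-J\,du_n(V_n)\|\big).\]
We choose closed one-forms $\theta_1,\theta_2$ on $N$ with $\int_N\theta_1\wedge\theta_2=1$. Along a subsequence, $V_n/|V_n|\to V\ne0$ and $u_n^*\theta_i\to\bar\theta_i$ weakly in $L^2$. The forms $\bar\theta_i$ are closed and have the same harmonic parts as the $u_n^*\theta_i$. Hence
\begin{equation}\label{deg}
\int_M\bar\theta_1\wedge\bar\theta_2=\deg\mathfrak h\ne0.
\end{equation}
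Let $\phi\in C^\infty(M)$ and $X_n:=\phi\,(J\theta_i^\sharp)\circ u_n$. Both $\|X_n\|$ and $\langle\tau(u_n),X_n\rangle=-\langle du_n,\nabla X_n\rangle$ are bounded. Therefore
\[\Big|\int_M\phi\,u_n^*\theta_i(V_n)\Big|=|\langle J\,du_n(V_n),X_n\rangle|\le\frac{C(\phi)}n|V_n|.\]
In the limit we get $\bar\theta_1(V)=\bar\theta_2(V)=0$ almost everywhere. Since $V$ has only finitely many zeros, $\bar\theta_1\wedge\bar\theta_2=0$ almost everywhere. This contradicts \eqref{deg}.
\end{proof}

\subsection{Existence and convergence}
\begin{proof}[Proof of Theorem \ref{global}]
\textbf{Step 1: Special maps exist.} As in \cite{JZ2}, we prescribe the harmonic part of the connection by changing a map locally. Let $v\in\mathfrak h$ be smooth and constant on a disc $U$ with conformal coordinate $x_1+ix_2$. We write the universal cover of $N$ as $(\R^2,dr^2+\cosh^2r\,ds^2)$, with the origin over $v(U)$. For functions $r,s\in C_c^\infty(U)$, let $u\in\mathfrak h$ be the projection of $(r,s)$ on $U$, and let $u=v$ elsewhere. Then $u^*TN$ is isomorphic to $v^*TN$ with the connection $\nabla+\theta J$, where $\theta=\sinh r\,ds$.

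Every holomorphic line bundle of degree $d$ arises from a connection $\nabla+\theta J$ with some real one-form $\theta$, and its isomorphism class depends only on the harmonic part of $\theta$. We fix $s$ equal to $x_1$ on one non-empty open set and to $x_2$ on another. Consider a harmonic form that is orthogonal to $\sinh r\,ds$ for all $r$. Its two components on $U$ are harmonic functions, and each vanishes on an open set, so the form is zero. As $\sinh r$ runs through all of $C_c^\infty(U)$, every harmonic part is attained. In particular we can achieve $\kappa\otimes(u^*TN)^{-1}\cong\mathcal O(\mathfrak d)$ for an effective divisor $\mathfrak d$ of degree $g-1-d\ge0$. Then $u$ is special.

\medskip\noindent
\textbf{Step 2: The maximal solution.} By Lemma \ref{lemspecial} and Theorem \ref{main}(ii), every smooth special map is the initial map of a short time solution that consists of special maps.

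Conversely, let $(u,\psi)$ be a solution consisting of special maps, and apply Lemma \ref{lemred} with base point $u_{t_0}$. The kernel dimension is constant, so $A(u_t)=0$ for $t$ near $t_0$. Differentiating gives $L(\partial_tu)=0$ at $t_0$. Thus, at all times,
\begin{equation}\label{proj}
\Pi_u\partial_tu=0,\qquad\cR(u,\psi)=\Pi_u\tau(u).
\end{equation}
We may therefore replace $\psi_t$ by $\psi(u_t,\varphi^-_t)$, where $\varphi_t^-$ is a continuous unit section of $K^-(u_t)$ whose value at one time can be prescribed. We do so from now on. By Theorem \ref{main}(iii), two such mapping parts that agree at one time also agree for slightly larger times. This proves uniqueness, and we obtain a maximal solution on an interval $[0,T_*)$.

\medskip\noindent
\textbf{Step 3: A priori estimates.} In this step the constants are independent of $t$ and $T_*$, and $I\subset[0,T_*)$ denotes any interval of length at most one. By \eqref{proj},
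\begin{equation}\label{energy}
\frac d{dt}\frac12\|du\|^2=-\langle\tau(u),\partial_tu\rangle=-\|\partial_tu\|^2.
\end{equation}
Let $w(t):=1+|V_t|^2$. Lemma \ref{lemmult} and \eqref{flowV} give $w\le C(1+\|\partial_tu\|^2)$, hence $\int_Iw\le C$.

Since $N$ has negative curvature and $J$ is parallel, the Bochner formula for \eqref{flowV} yields
\[(\partial_t-\Delta)|du|^2\le-2|\nabla du|^2+C\sqrt w\,\big(|\nabla du||du|+|du|^2\big)\le Cw|du|^2.\]
By the maximum principle, $|du_t|^2\le Ce^{(t-t_1)\Delta}|du_{t_1}|^2$ for $t_1=\max\{0,t-1\}$. The right hand side is bounded by $C\sup|du_0|^2$ for $t\le1$, and by $C\|du_0\|^2$ for $t\ge1$. So $|du|\le C$.

In $\R^q$, equation \eqref{flowV} now has the form $\partial_tu-\Delta u=F$ with $|F|\le C\sqrt w$ and $|\nabla F|\le C\sqrt w\,(1+|\nabla^2u|)$. For $z:=1+\|\Delta u\|^2$ we obtain
\[\dot z=-2\|\nabla\Delta u\|^2-2\langle\nabla\Delta u,\nabla F\rangle\le\|\nabla F\|^2\le Cwz,\qquad z\le C(w+\|\partial_tu\|^2).\]
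The first inequality gives $z(t)\le Cz(t_1)$ for $0\le t-t_1\le1$, and the second gives $\int_Iz\le C$. Averaging over $t_1$, or taking $t_1=0$ if $t\le1$, we get $z\le C$. By Lemma \ref{lemmult} and \eqref{proj},
\[|V_t|\le C\|\cR(u,\psi)\|\le C\|\tau(u)\|\le C.\]
Thus $F$ is bounded. The usual bootstrap with Duhamel's formula now bounds $u_t$, and hence $\partial_tu$, in every $C^k(M,\R^q)$, uniformly in $t$.

\medskip\noindent
\textbf{Step 4: Long time existence and convergence.} By Lemma \ref{lemred}(ii) the kernel dimension is upper semicontinuous, so smooth limits of special maps are special. If $T_*<\infty$, then by Step 3 the maps $u_t$ converge smoothly to a special map as $t\to T_*$. We choose $\varphi_t^-$ continuously on $[0,T_*]$ and continue the solution by Step 2. This contradicts maximality, and (i) is proved.

By \eqref{energy} there are times $t_i\to\infty$ with $\|\partial_tu(t_i)\|\to0$. Along a subsequence, $u_{t_i}$ converges smoothly to a special map $u_\infty\in\mathfrak h$, and the unit spinors $\varphi^-_{t_i}$ converge as well. By Lemma \ref{lemspecial}, $\psi_{t_i}$ converges uniformly to some $\psi_\infty\in\ker\D^{u_\infty}$. Then $\tau(u_\infty)=\cR(u_\infty,\psi_\infty)$, which proves (ii).

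\medskip\noindent
\textbf{Step 5: Coupling.} Since $N$ has negative curvature and $\deg\mathfrak h\ne0$, the class $\mathfrak h$ contains exactly one harmonic map $h$ \cite{ES,Har}. It suffices to find a spin structure for which $h$ is not special, because then $u_\infty\ne h$.

Let $\mathfrak d$ be an effective divisor of degree $d$, so that $\lambda:=(h^*TN)^{-1}\otimes\mathcal O(\mathfrak d)$ has degree zero. If $h$ were special for all spin structures, then $H^0(\kappa\otimes\lambda)\ne0$ for all $2^{2g}$ square roots $\kappa$ of the canonical bundle. By Riemann's theorem, the line bundles of degree $g-1$ with a non-zero section form a translate of the zero set of the theta function. So all theta functions with half-integer characteristics would have a common zero. By Lefschetz's theorem they have none; see \cite[Chapter II, \S\S1 and 3]{Mum} for both results. This proves (iii).
\end{proof}

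\end{document}
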